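\documentclass[a4paper,10pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MR}{\mathrm{MR}}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{\Large\bf Computing the Class Degree of a Factor Code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The class degree extends the degree of a finite-to-one code to arbitrary
factor codes on an irreducible shift of finite type. It equals the least
Boolean rank of a nonzero product of the matrices that present the code, and
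class degree one is Kaijser's subrectangularity condition for hidden Markov
chains. The class degree is known to be computable, but polynomial algorithms
have required restrictions such as unambiguity. We determine its complexity in
general. Given a presentation with $n$ states and one synchronizing word $s$ of
the image shift, our algorithm $\MR$ finds in polynomial time the class degree
$c$ and a product of rank $c$ of length at most $|s|+cn^3$. This covers all
codes onto a full shift, onto a shift of finite type of given order, or onto a
sofic shift given by a deterministic automaton. If nothing is supplied about
the image, deciding whether $c=1$ is PSPACE-complete, and it is PSPACE-hard to
tell $c=1$ from $c>n/2$. As applications, we obtain polynomial tests and
witnesses of cubic length for Kaijser's condition, when all observation words
are possible, and for the synchronization of complete sets of words that need
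not be codes.
\end{abstract}

\section{Introduction}

\paragraph*{Motivations.}
A strongly connected graph with labelled edges defines a \emph{factor code},
which maps each bi-infinite path to its sequence of labels. If the code is
finite-to-one, all typical label sequences have the same number of preimages,
called the degree \cite{lm95}. For the remaining codes, Allahbakhshi and Quas
\cite{aq13} grouped the preimages into finitely many transition classes and
called their least number the \emph{class degree}. They proved that it bounds
the number of ergodic measures of maximal relative entropy over any fully
supported ergodic measure on the image.

The case of class degree one has a longer history in filtering theory. In 1975
Kaijser \cite{kai75} proved that the filter of an ergodic hidden Markov chain
has a unique limit law as soon as some nonzero product of its matrices is
supported on a rectangle. For deterministic automata, the same condition asks
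for a reset word.

Allahbakhshi \cite{all13} showed that the class degree is computable. Two
questions remain: how hard is it to compute, and how long must a word be in
order to witness it? To our knowledge, neither has been answered for
infinite-to-one codes, even when the image is a full shift. A direct search
goes through as many as $2^{n^2}$ Boolean matrices.

\paragraph*{The Unambiguous Case.}
In a complete deterministic automaton one reaches the minimum rank by merging
two states at a time \cite{epp90}. Arguments on pairs of states also work for
complete \emph{unambiguous} automata, which present the finite-to-one codes
onto a full shift. For these, Carpi \cite{car88} proved that the minimum rank
$c$ is attained by a word of length $O(cn^3)$, and Kiefer and Ryzhikov
\cite{kr25} gave efficient sequential and parallel algorithms. Unambiguity
makes path counting agree with reachability, so that linear algebra is
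available. Without it, closely related questions become intractable. For
instance, deciding whether some product is positive is PSPACE-complete
\cite{ggj18}.

\paragraph*{Stable Words.}
The rank of a word can drop for two reasons when the word is extended: families
of paths may meet, or one of them may die out. We separate these two effects.
Using reachability between pairs of states only, we build a short \emph{stable}
word, whose paths fall into blocks that cannot meet in any context. The words
placed between two copies of a stable word act on its blocks as a transitive
semigroup of partial injections. If the stable word is synchronizing for the
image, a product of nonempty maps of this semigroup is never empty. This forces
all its nonempty maps to be permutations, so that no block can die unless all
of them do. The number of blocks is then the class degree.

\paragraph*{Main Results.}
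Consider a factor code presented by a strongly connected automaton with $n$
states and $e$ edges. Let $Y$ be its image and $c$ its class degree. No bound
on the ambiguity is assumed, and the matrices may have zero rows and columns.
\begin{itemize}
\item[(1)] Given a synchronizing word $s$ of $Y$, the algorithm $\MR$ computes
$c$ and a word of rank $c$ in $O(ne(n^3+|s|))$ time (Theorem~\ref{main}). If
$Y$ is a full shift, $s$ can be the empty word. A suitable $s$ is also easy to
find from the order of a shift of finite type, or from a deterministic
presentation of $Y$ (Corollary~\ref{cases}).
\item[(2)] If $\ell$ is the length of a shortest synchronizing word of $Y$,
then a shortest word of rank $c$ has length between $\ell$ and $\ell+cn^3$
(Corollary~\ref{length}). Up to a polynomial term, this length therefore
depends on the image alone.
\item[(3)] Without $s$, computing $c$ reduces to fewer than $n$ language
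equivalence tests. Deciding whether $c=1$ is then PSPACE-complete, already for
three letters (Theorems~\ref{upper} and~\ref{hard}).
\end{itemize}
We prove these results for the minimum rank of an automaton.
Section~\ref{apps} identifies this rank with the class degree and applies the
results to hidden Markov chains and to complete sets of words.

\section{Background}

\subsection{Notation and Preliminaries}

\paragraph{Automata.}
An \emph{automaton} $\cA=(Q,\Sigma,E)$ has a finite set $Q$ of states, a finite
alphabet $\Sigma$ and a nonempty set $E\subseteq Q\times\Sigma\times Q$ of
edges. We put $n=|Q|$ and $e=|E|$. Unless stated otherwise, $\cA$ is strongly
connected, so that $e\geq n$.

For $w\in\Sigma^*$, let $[w]\subseteq Q\times Q$ be the set of pairs $(i,j)$
joined by a path labelled $w$. For the empty word, $[\varepsilon]$ is the
identity. For $P\subseteq Q$ we write
\[
\post_w(P)=\{j\mid \exists i\in P.\ (i,j)\in[w]\},\qquad
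\pre_w(P)=\{i\mid \exists j\in P.\ (i,j)\in[w]\},
\]
and we omit the braces around singletons. The \emph{language} of $\cA$ is
$L=\{w\mid [w]\neq\varnothing\}$. Given $[w]$ and a letter $a$, both $[aw]$ and
$[wa]$ can be computed in $O(ne)$ time.

\paragraph{Rank.}
A \emph{rectangle} is a set $I\times J$ with $I,J\subseteq Q$. The \emph{rank}
$\rk(w)$ is the least number of rectangles whose union is $[w]$, that is, the
Boolean rank of the matrix of $[w]$. Thus $\rk(w)=0$ iff $w\notin L$. The rank
of the automaton is
\[
\rk(\cA)=\min\{\rk(w)\mid w\in L\},
\]
and it is denoted by $c$ throughout. We often use the implication
\begin{equation}\label{ext}
[w]=\bigcup_k I_k\times J_k\quad\Longrightarrow\quad
[uwv]=\bigcup_k \pre_u(I_k)\times\post_v(J_k).
\end{equation}

\paragraph{Synchronizing Words.}
A word $s\in L$ is \emph{synchronizing} if $us\in L$ and $sv\in L$ imply
$usv\in L$. This property, also known as intrinsic synchronization
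\cite{lm95}, depends on $L$ only. If $L=\Sigma^*$, every word has it.

\begin{lemma}\label{basic}\
\begin{itemize}
\item[{\rm (i)}] $\rk(uwv)\leq\rk(w)$ for all words $u,w,v$.
\item[{\rm (ii)}] A word of $L$ that has a synchronizing factor is
synchronizing.
\item[{\rm (iii)}] Every word of rank $c$ is synchronizing.
\end{itemize}
\end{lemma}
\begin{proof}
(i) follows from (\ref{ext}).

(ii) Let $z=gsh$ with $s$ synchronizing. If $uz,zv\in L$ then $ugs,shv\in L$,
and hence $uzv=ugshv\in L$.

(iii) Let $[w]=\bigcup_{k=1}^c I_k\times J_k$ and $uw,wv\in L$. Both $uw$ and
$wv$ have rank at least $c$. By (\ref{ext}), none of the sets $\pre_u(I_k)$ and
$\post_v(J_k)$ is empty. Hence $[uwv]\neq\varnothing$.
\end{proof}

\subsection{Factor Codes and Class Degree}

Let $X$ be the set of bi-infinite paths of $\cA$, viewed as sequences of edges.
Let $\pi$ map a path to its label sequence, and let $Y=\pi(X)$. Then $X$ is an
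irreducible one-step shift of finite type, $\pi$ is a one-block code, and $Y$
is an irreducible sofic shift with language $L$. Every factor code on an
irreducible shift of finite type can be recoded into this form \cite{lm95}.

For $x,x'\in\pi^{-1}(y)$, write $x\to x'$ if, for every integer $t$, some
preimage of $y$ agrees with $x$ up to time $t$ and with $x'$ from some later
time on. Two preimages lie in the same \emph{transition class} if $x\to x'$ and
$x'\to x$. The \emph{class degree} of $\pi$ is the least number of transition
classes over a point of $Y$.

A \emph{transition block} is a triple $(W,t,M)$, where
$W=a_0\cdots a_p\in L$, $0<t<p$ and $M$ is a set of edges labelled $a_t$, with
the following property. For every path $e_0\cdots e_p$ labelled $W$ there is a
path $e'_0\cdots e'_p$ labelled $W$ with $e'_0=e_0$, $e'_p=e_p$ and
$e'_t\in M$. Its \emph{depth} is $|M|$.

\begin{theorem}[Allahbakhshi and Quas \cite{aq13}]\label{aq}
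The class degree of $\pi$ equals the least depth of a transition block.
\end{theorem}

\subsection{Language Equivalence}\label{equiv}

We use two classical results on automata with initial and final states.
Language equivalence of nondeterministic automata is in PSPACE, and
universality is PSPACE-hard over a binary alphabet \cite{sm73}. For automata
with at most one accepting path per word, language equivalence is decidable in
polynomial time \cite{sh85}.

\section{Stable Words}\label{stable}

\subsection{Gates}

Two states $p,q$ are \emph{siblings} if $p,q\in\post_u(r)$ for some state $r$
and word $u$. Dually, they are \emph{mates} if $p,q\in\pre_u(r)$ for some $r$
and $u$. In both cases $(r,u)$ is called a \emph{witness}. These two relations
are the closures of the identity under, respectively, successors and
predecessors of pairs along equally labelled edges. Breadth-first search
computes them, together with pointers that give shortest witnesses, in
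$O(n^2e)$ time.

Along a shortest witness the two paths coincide only at $r$, and they never
occupy the same unordered pair of states twice. Hence $|u|\leq n(n-1)/2$.

A \emph{gate} is a triple $(A,f,B)$, where $A,B\subseteq Q$ are nonempty and
$f\in\Sigma^*$, such that for all states $i,j$ and all words $u$:
\begin{itemize}
\item[(G1)] if $\post_u(i)\cap A\neq\varnothing$ then $\post_{uf}(i)=B$;
\item[(G2)] if $\pre_u(j)\cap B\neq\varnothing$ then $\pre_{fu}(j)=A$.
\end{itemize}
So, if one path from $i$ enters the gate, then the set of all states reached
from $i$ after $f$ is exactly $B$, wherever the other paths were.

\begin{lemma}\label{gate}
There is a gate $(A,f,B)$ with $|f|\leq n(n-1)^2+n-1$. Such a gate and the
relation $[f]$ can be computed in $O(n^4e)$ time.
\end{lemma}
\begin{proof}
We first find a state $r$ and a word $x$ such that
\begin{equation}\label{row}
\post_x(r)\neq\varnothing\quad\text{and}\quad
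\post_x(p)\subseteq\post_x(r)\ \text{ for every sibling $p$ of $r$.}
\end{equation}
Start from any $r$ and from $x=\varepsilon$. If a sibling $p$ of $r$ violates
the inclusion, take a shortest witness $(r',u)$ for $p,r$ and replace $(r,x)$
by $(r',ux)$. Since
\[
\post_{ux}(r')\supseteq\post_x(r)\cup\post_x(p)\supsetneq\post_x(r),
\]
this happens at most $n-1$ times. We thus reach (\ref{row}) with
$|x|\leq n(n-1)^2/2$.

The same procedure on the reversed automaton gives a state $t$ and a word $x'$,
with the same bound on the length, such that
\begin{equation}\label{col}
\pre_{x'}(t)\neq\varnothing\quad\text{and}\quad
\pre_{x'}(q)\subseteq\pre_{x'}(t)\ \text{ for every mate $q$ of $t$.}
\end{equation}
Let $v$ label a shortest path from $t$ to $r$, and put
\[
A=\pre_{x'}(t),\qquad f=x'vx,\qquad B=\post_x(r).
\]

(G1) If $\post_u(i)$ meets $A$, then $r$ belongs to $P=\post_{ux'v}(i)$. All
states of $P$ are siblings of $r$. By (\ref{row}),
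$\post_{uf}(i)=\post_x(P)=B$.

(G2) If $\pre_u(j)$ meets $B$, then $t$ belongs to $P'=\pre_{vxu}(j)$. All
states of $P'$ are mates of $t$. By (\ref{col}),
$\pre_{fu}(j)=\pre_{x'}(P')=A$.

The relations $[x]$, $[x']$ and $[f]$ are built one letter at a time, by
$O(n^3)$ updates of cost $O(ne)$. Each of the $O(n)$ searches for a violation
takes $O(n^2)$ time.
\end{proof}

\begin{example}\label{ex1}
Let $Q=\{1,2,3,4\}$ and $\Sigma=\{a,b\}$, with
\[
[a]=\{(1,1),(1,2),(2,1),(3,3)\},\qquad
[b]=\{(1,3),(4,3),(3,2),(3,4)\}.
\]
Both matrices have a zero row and a zero column. The automaton is ambiguous,
since two paths labelled $aa$ lead from $1$ to $1$. The sets $\post_w(3)$ are
$\{3\}$, $\{2,4\}$, $\{1\}$ and $\{1,2\}$, so $L=\Sigma^*$.

The pairs of distinct siblings are $\{1,2\}$ and $\{2,4\}$, and those of
distinct mates are $\{1,2\}$ and $\{1,4\}$. Conditions (\ref{row}) and
(\ref{col}) hold for $r=t=1$ and $x=x'=a$. This gives the gate
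$(\{1,2\},aa,\{1,2\})$. \qed
\end{example}

\subsection{Blocks}

From now on a gate $(A,f,B)$ is fixed. A \emph{block} of a word $w$ is a pair
$(I,J)$ of nonempty sets such that, for some factorization $w=ufu'$,
\[
I=\pre_u(A)\qquad\text{and}\qquad J=\post_{u'}(B).
\]
The states of $I$ are its \emph{sources} and those of $J$ its \emph{targets}.

\begin{lemma}\label{blocks}
Let $(I,J)$ be a block of $w$ and let $g,h\in\Sigma^*$.
\begin{itemize}
\item[{\rm (i)}] $\post_w(i)=J$ for all $i\in I$, and $\pre_w(j)=I$ for all
$j\in J$. In particular, two blocks of $w$ with a common source or a common
target are equal.
\item[{\rm (ii)}] If $\pre_g(I)$ and $\post_h(J)$ are nonempty, they form a
block of $gwh$.
\item[{\rm (iii)}] If $(I',J')$ is a different block of $w$, then
$\pre_g(I)\cap\pre_g(I')=\varnothing$ and
$\post_h(J)\cap\post_h(J')=\varnothing$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w=ufu'$ be a factorization that defines $(I,J)$.

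(i) If $i\in I$ then $\post_u(i)$ meets $A$. By (G1), $\post_{uf}(i)=B$, and so
$\post_w(i)=J$. The claim on $j$ follows from (G2) in the same way. Thus one
source determines $J$ and one target determines $I$.

(ii) Use the factorization $gwh=(gu)f(u'h)$.

(iii) Suppose that $\post_h(J)$ and $\post_h(J')$ meet. By (ii),
$(I,\post_h(J))$ and $(I',\post_h(J'))$ are blocks of $wh$ with a common
target. By (i) we get $I=I'$, and then $(I,J)=(I',J')$, a contradiction. The
other claim is symmetric.
\end{proof}

A word $z\in L$ is \emph{stable} if $[z]$ is the union of the rectangles
$I\times J$ given by its blocks. Let $z$ be stable, with distinct blocks
$(I_1,J_1),\dots,(I_m,J_m)$. Each word $u$ defines a relation on
$\{1,\dots,m\}$, namely
\[
\sigma_u=\{(k,l)\mid \post_u(J_k)\cap I_l\neq\varnothing\}.
\]
Relations are composed from left to right.

\begin{lemma}\label{action}
Let $z$ be stable and let $g,h,u,u'\in\Sigma^*$.
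\begin{itemize}
\item[{\rm (i)}] $\rk(z)=m$.
\item[{\rm (ii)}] If $gzh\in L$ then $gzh$ is stable. Moreover, $\rk(gzh)$ is
the number of $k$ for which both $\pre_g(I_k)$ and $\post_h(J_k)$ are nonempty.
\item[{\rm (iii)}] $\sigma_u$ is a partial injection,
$\sigma_u\sigma_{u'}=\sigma_{uzu'}$ and $\rk(zuz)=|\dom\sigma_u|$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{blocks}~(i), a rectangle contained in $[z]$ that meets
$I_k\times J_k$ is contained in it. The $m$ rectangles $I_k\times J_k$ are
nonempty and disjoint, so $m$ rectangles are needed.

(ii) By (\ref{ext}), $[gzh]$ is the union of the rectangles
$\pre_g(I_k)\times\post_h(J_k)$. By Lemma~\ref{blocks}~(ii) and~(iii), the
nonempty ones come from pairwise distinct blocks of $gzh$. Any block of $gzh$
shares a source with one of these, and hence equals it. If $gzh\in L$, apply
(i) to $gzh$. Otherwise both numbers are zero.

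(iii) If $(k,l),(k,l')\in\sigma_u$, then $\pre_{zu}(I_l)$ and
$\pre_{zu}(I_{l'})$ both contain $I_k$. Hence $l=l'$ by
Lemma~\ref{blocks}~(iii). If $(k,l),(k',l)\in\sigma_u$, then $\post_{uz}(J_k)$
and $\post_{uz}(J_{k'})$ both contain $J_l$, and hence $k=k'$.

Since $[z]=\bigcup_l I_l\times J_l$, the set $\post_{uz}(J_k)$ equals $J_l$ if
$(k,l)\in\sigma_u$, and is empty if $k\notin\dom\sigma_u$. This proves the
composition rule. Together with (ii), it also proves the formula for the rank.
\end{proof}

\subsection{From Blocks to the Minimum Rank}

For a stable word $z$ as above, let
\[
L_k=\{u\in\Sigma^*\mid k\in\dom\sigma_u\}.
\]
This is the language accepted by $\cA$ with initial states $J_k$ and final
states $I_1\cup\dots\cup I_m$. We write $k\equiv l$ when $L_k=L_l$.

\begin{theorem}\label{structure}
Let $z$ be a stable word with $m$ blocks.
\begin{itemize}
\item[{\rm (i)}] Every class of $\equiv$ has exactly $c$ elements. In
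particular, $c$ divides $m$.
\item[{\rm (ii)}] $m=c$ if and only if $z$ is synchronizing.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{action}~(iii) and the definition of $c$,
\begin{equation}\label{gap}
\text{for every word $u$, either $\sigma_u=\varnothing$ or
$|\dom\sigma_u|\geq c$.}
\end{equation}

(i) Fix $k$ and a word $w$ of rank $c$. By strong connectivity, a path labelled
$w$ can be extended on both sides to a path from $J_k$ to $I_k$. Let $u$ be the
label of the extended path. Then $(k,k)\in\sigma_u$, and
$|\dom\sigma_u|=\rk(zuz)\leq c$ by Lemma~\ref{basic}~(i).

Some positive power of $\sigma_u$ is idempotent. By the composition rule, this
power is $\sigma_{u_k}$ for a word $u_k$. An idempotent partial injection is
the identity on its domain, which we call $D_k$. We have
$k\in D_k\subseteq\dom\sigma_u$, so $|D_k|=c$ by (\ref{gap}).

We show that $D_k$ is the class of $k$. If $l\equiv k$, then $u_k\in L_k=L_l$
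and hence $l\in D_k$. Conversely, let $v$ be any word. The map
$\sigma_{u_kzv}=\sigma_{u_k}\sigma_v$ is the restriction of $\sigma_v$ to
$D_k$. By (\ref{gap}), $\sigma_v$ is defined on all of $D_k$ or on none of it.
Hence all elements of $D_k$ are equivalent.

(ii) If $m=c$, then $z$ is synchronizing by Lemma~\ref{basic}~(iii).
Conversely, let $z$ be synchronizing and take any $k$ and $l$. Since $zu_kz$
and $zu_lz$ belong to $L$, so does $zu_kzu_lz$. Hence
$\sigma_{u_k}\sigma_{u_l}\neq\varnothing$, that is,
$D_k\cap D_l\neq\varnothing$. So there is a single class, and $m=c$ by (i).
\end{proof}

\section{MR: A Minimum Rank Algorithm}

\subsection{Building a Stable Word}

The algorithm $\MR$ extends a given word to the right. It keeps the set $S$ of
states that have already been sources of a block. As long as some path starts
outside $S$, it leads that path into the gate.

\begin{center}
{\small
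$\begin{array}{|l|}
\hline\\[-9pt]
~\textbf{input}\text{: automaton $\cA$, word $s\in L$;}\\
~(A,f,B):=\text{the gate of Lemma~\ref{gate}};\\
~w:=s;\quad S:=\varnothing;\quad d:=0;\\
~\textbf{while}\text{ some $(i,j)\in[w]$ has $i\notin S$ }\textbf{do}\\
\qquad\textbf{choose}\text{ such a pair and a shortest $v$ with }
   \post_v(j)\cap A\neq\varnothing;~\\
\qquad S:=S\cup\pre_{wv}(A);\quad w:=wvf;\quad d:=d+1;\\
~\textbf{endwhile}\\
~\textbf{output}\text{: }(d,w);\hfill\framebox{$\MR$}\\[2pt]
\hline
\end{array}$}
\end{center}

\noindent
Let $w_t$ be the value of $w$ after $t$ iterations, so that $w_0=s$ and
$w_t=w_{t-1}v_tf$. Let $(d,z)$ be the output. For $1\leq t\leq d$, put
$S_t=\pre_{w_{t-1}v_t}(A)$ and write $z=w_th_t$.

\begin{lemma}\label{run}
Let $s\in L$ be arbitrary.
\begin{itemize}
\item[{\rm (i)}] $\MR$ stops with $1\leq d\leq n$ and $|z|\leq|s|+dn^3$, in
$O(ne(n^3+|s|))$ time.
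\item[{\rm (ii)}] The word $z$ is stable. Its blocks are the pairs
$(S_t,\post_{h_t}(B))$ whose second component is nonempty, and these are
pairwise distinct.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The loop is entered because $s\in L$. The state $i$ chosen in iteration $t$
lies in $S_t$ and in none of $S_1,\dots,S_{t-1}$. Hence $d\leq n$, and the sets
$S_t$ are nonempty and pairwise distinct. Each iteration appends at most
$n(n-1)^2+2(n-1)\leq n^3$ letters.

The gate costs $O(n^4e)$ and the relation $[s]$ costs $O(n^2+ne|s|)$. One
iteration updates $[w]$ by fewer than $n$ letters and one product with $[f]$,
which takes $O(n^2e+n^3)$ time. The bound follows since $e\geq n$.

(ii) The pair $(S_t,B)$ is a block of $w_t$. In particular $w_t\in L$, and
$\post_z(i)=\post_{h_t}(B)$ for all $i\in S_t$. If this set is nonempty, it
forms with $S_t$ a block of $z$, by Lemma~\ref{blocks}~(ii). On termination,
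each $(i,j)\in[z]$ has $i\in S_t$ for some $t$, so these blocks cover $[z]$. By
Lemma~\ref{blocks}~(i) there are no others.
\end{proof}

\subsection{Correctness for a Synchronizing Input}

\begin{theorem}\label{main}
If $s$ is synchronizing, then $\MR$ returns $d=c$ and a stable word $z$ of rank
$c$ with $|z|\leq|s|+cn^3$. It runs in $O(ne(n^3+|s|))$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{basic}~(ii), all the words $w_t$ are synchronizing. In
particular, $z$ is stable and synchronizing, so it has exactly $c$ blocks by
Theorem~\ref{structure}~(ii). By Lemma~\ref{run}, it remains to prove that
$\post_{h_t}(B)\neq\varnothing$ for each $t$.

Fix $t$. By strong connectivity there is a word $g$ with
$\pre_{zg}(S_t)\neq\varnothing$. Put $y=zgw_t$. Then $(\pre_{zg}(S_t),B)$ is a
block of $y$, so $y\in L$. Since $y$ has the factor $z$, it is stable by
Lemma~\ref{action}~(ii) and synchronizing by Lemma~\ref{basic}~(ii). It
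therefore has exactly $c$ blocks.

Now $zgw_t\in L$ and $w_th_t\in L$, and $w_t$ is synchronizing. Hence
$yh_t\in L$, so that $\rk(yh_t)\geq c$. By Lemma~\ref{action}~(ii), applied to
$y$, each of the $c$ blocks $(I,J)$ of $y$ satisfies
$\post_{h_t}(J)\neq\varnothing$. One of them has $J=B$.
\end{proof}

\begin{corollary}\label{length}
Let $\ell$ be the length of a shortest synchronizing word of $L$, and let
$\ell'$ be the length of a shortest word of rank $c$. Then
$\ell\leq\ell'\leq\ell+cn^3$.
\end{corollary}
\begin{proof}
Combine Lemma~\ref{basic}~(iii) with Theorem~\ref{main}.
\end{proof}

In particular, if no product of the matrices of $\cA$ is zero, the minimum rank
is attained within $cn^3$ letters. For complete deterministic automata, the
words of rank one are the reset words. Any improvement on the cubic order would
thus also improve the cubic bound in the \v{C}ern\'y problem
\cite{shi19,szy26}.

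\begin{example}\label{ex2}
We run $\MR$ on the automaton of Example~\ref{ex1}, with $s=\varepsilon$.
Choosing first the pair $(1,1)$ and then the pair $(3,3)$, we get
\[
\begin{array}{llll}
v_1=\varepsilon, & S_1=\{1,2\}, & w_1=aa, &
[w_1]=(\{1,2\}\times\{1,2\})\cup(\{3\}\times\{3\});\\[3pt]
v_2=b, & S_2=\{3\}, & w_2=aabaa, &
[w_2]=(\{1,2\}\times\{3\})\cup(\{3\}\times\{1,2\}).
\end{array}
\]
No path labelled $w_2$ starts from state $4$, so the algorithm stops with
$c=2$.

Now delete state $4$. The same gate and the same run are still valid, and they
again give two blocks. However, $[bb]=\{(1,2)\}$, so the rank has become $1$.
Here $\varepsilon$ is no longer synchronizing, because $b,bb\in L$ while
$bbb\notin L$. \qed
\end{example}

\subsection{The Cost of an Unknown Image}

The algorithm does not check that $s$ is synchronizing. If no such word is
supplied, Theorem~\ref{structure}~(i) still determines the rank.

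\begin{theorem}\label{upper}
The rank of $\cA$ can be computed in polynomial time with fewer than $n$
equivalence tests between automata with $n$ states. In particular, it can be
computed:
\begin{itemize}
\item[{\rm (i)}] in polynomial space, and also in time $2^n(ne)^{O(1)}$;
\item[{\rm (ii)}] in polynomial time if $\cA$ is unambiguous, that is, if no
two distinct paths have the same label and the same endpoints.
\end{itemize}
\end{theorem}
\begin{proof}
Run $\MR$ with $s=\varepsilon$. By Lemma~\ref{run}, this gives a stable word
$z$ and its $m\leq n$ blocks. By Theorem~\ref{structure}~(i), $c$ is the number
of $k$ with $L_k=L_1$.

(i) The space bound follows from Section~\ref{equiv}. For the time bound, note
that all the languages $L_k$ have the same final states. It is enough to
minimize one deterministic automaton on the $2^n$ subsets of $Q$.

(ii) Consider two accepting paths for a word $u\in L_k$. Since $\sigma_u$ is a
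partial function, they end in the same set $I_l$. Fix $i\in I_k$ and
$j\in J_l$. Both paths extend to paths from $i$ to $j$ labelled $zuz$, and
hence they are equal. So the equivalence test of \cite{sh85} applies.
\end{proof}

The following result shows that the space bound is tight, even for
approximation.

\begin{theorem}\label{hard}
Deciding whether a strongly connected automaton has rank $1$ is
PSPACE-complete. It is PSPACE-hard to distinguish rank $1$ from rank greater
than $n/2$, even for automata over three letters whose underlying graph is
aperiodic.
\end{theorem}
\begin{proof}
Membership is part of Theorem~\ref{upper}. For hardness, let $\cB$ be an
automaton over $\{0,1\}$ with $b$ states, initial set $P_1$ and final set
$P'_1$. We may assume that it accepts some word and that each of its states
lies on an accepting path.

Put $d=b+1$. We add states $q_2,\dots,q_d$, each with loops labelled $0$ and
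$1$, and we set $P_k=P'_k=\{q_k\}$ for $2\leq k\leq d$. We also add a letter
$\#$ with
\[
[\#]=\bigcup_{k=1}^{d}P'_k\times P_{k+1},
\]
where indices are taken modulo $d$. The resulting automaton $\cA$ is strongly
connected, it has loops, and it has $n=2b$ states.

For $u\in\{0,1\}^*$, the set $\post_u(P_k)$ meets $P'_l$ exactly when $k=l$
and, in the case $k=1$, the word $u$ is accepted by $\cB$. Hence, for
$u_1,\dots,u_t\in\{0,1\}^*$,
\[
[\#u_1\#\cdots u_t\#]=\bigcup_{k\in K}P'_k\times P_{k+t+1},
\]
where $K$ is the set of $k$ such that $\cB$ accepts $u_i$ whenever
$k+i\equiv1\pmod d$. The sets $P'_k$ are pairwise disjoint, and so are the sets
$P_k$. The rank of this word is therefore $|K|$.

If $\cB$ is universal, then $\rk(\#w\#)=d$ for every word $w$ over the three
letters. By Lemma~\ref{basic}~(i), $\rk(\cA)=d>n/2$. If $\cB$ rejects some $u$,
then the word $\#(u\#)^{d-1}$ has $K=\{1\}$, and so $\rk(\cA)=1$.
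\end{proof}

The construction works over any alphabet, and in it every word that is shorter
than all the words rejected by $\cB$ has rank at least $d$. Over a fixed
alphabet, a shortest rejected word can have length $2^{\Omega(b)}$
\cite{eksw05}. So both lengths in Corollary~\ref{length} can be exponential
in~$n$.

Strong connectivity cannot be dropped from Theorem~\ref{main} either, unless
$\mathrm{P}=\mathrm{PSPACE}$. Add to $\cB$ all the edges labelled $\#$ from
$P'_1$ to $P_1$, and one isolated state with a loop for each letter. Then
$L=\Sigma^*$, so $\varepsilon$ is synchronizing. The rank is $2$ if $\cB$ is
universal and $1$ otherwise.

\section{Applications}\label{apps}

\subsection{Class Degree and Transition Blocks}

\begin{theorem}\label{degree}
The class degree of $\pi$ equals $\rk(\cA)$. From a stable word $z$ of rank $c$
one obtains, in polynomial time, a transition block of depth $c$ whose word has
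length at most $2|z|+n+2$.
\end{theorem}
\begin{proof}
Let $(W,t,M)$ be a transition block. Write $W=ga_th$ with $|g|=t$. Rerouting a
path preserves its endpoints, so
\[
[W]=\bigcup_{(p,a_t,q)\in M}\pre_g(p)\times\post_h(q).
\]
Hence every transition block has depth at least $c$.

A stable word $z$ of rank $c$ exists by Lemma~\ref{basic}~(iii) and
Theorem~\ref{main}. Choose $u$ with $1\leq|u|\leq n$ and $zuz\in L$. Then
choose letters $a,b$ such that $W=azuzb\in L$. For each $(k,l)\in\sigma_u$, fix
a path $\rho_k$ labelled $u$ from $J_k$ to $I_l$. Let $M$ be the set of the
first edges of these paths, so that $|M|\leq c$.

Take any path labelled $W$. After its first edge it is in a state $i\in I_k$,
and before its last edge it is in a state $j\in J_l$, for some
$(k,l)\in\sigma_u$. Both $I_k\times J_k$ and $I_l\times J_l$ are contained in
$[z]$. The part between $i$ and $j$ can thus be replaced by a path that reads
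$u$ along $\rho_k$. So $(W,|z|+1,M)$ is a transition block, necessarily of
depth $c$. Theorem~\ref{aq} concludes the proof.
\end{proof}

\begin{corollary}\label{cases}
The class degree $c$ of $\pi:X\to Y$, and a transition block of depth $c$, can
be computed in polynomial time in each of the following cases:
\begin{itemize}
\item[{\rm (i)}] $Y$ is a full shift;
\item[{\rm (ii)}] $Y$ is a $k$-step shift of finite type, and $k$ is given in
unary;
\item[{\rm (iii)}] a deterministic, possibly partial, automaton $\cD$ with $N$
states and language $L$ is given.
\end{itemize}
The transition block has length $O(cn^3)$, $O(k+cn^3)$ and $O(N^2+cn^3)$,
respectively. If only $\cA$ is given, deciding whether the class degree is $1$
is PSPACE-complete.
\end{corollary}
\begin{proof}
The last claim follows from Theorems~\ref{hard} and~\ref{degree}. For the
others, by Theorems~\ref{main} and~\ref{degree}, we only need a short
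synchronizing word $s$.

(i) Take $s=\varepsilon$.

(ii) Every word of $L$ of length $k$ is synchronizing
\cite[Theorem~2.1.8]{lm95}.

(iii) We use the usual elimination of states. Start from $s=\varepsilon$, and
let $P$ be the set of states of $\cD$ at which a path labelled $s$ ends.
Suppose that some word can be read from exactly one of two states of $P$.
Completing $\cD$ with a sink gives $N+1$ states, so there is such a word of
length at most $N-1$, and it is found in polynomial time. Appending it to $s$
makes $P$ smaller and leaves it nonempty.

After at most $N-1$ steps, the same words can be read from all states of $P$.
If $sv\in L$, then $v$ can be read from one state of $P$, hence from all of
them. If moreover $us\in L$, some path labelled $us$ ends in $P$, and so
$usv\in L$.
\end{proof}

\subsection{Kaijser's Condition}

A finite hidden Markov chain is given by nonnegative $n\times n$ matrices
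$M(a)$, one for each observation $a\in\Sigma$, whose sum is stochastic. We
assume that this sum is irreducible. Kaijser's \emph{Condition~A}
\cite{kai75,kai11} asks for a nonzero product $M=M(a_1)\cdots M(a_t)$ that is
\emph{subrectangular}: if $M_{ij}$ and $M_{i'j'}$ are positive, so are
$M_{ij'}$ and $M_{i'j}$. The condition implies that the filter has a unique
invariant measure \cite{kai75,kr06,cvh10}.

\begin{corollary}
Condition~A is PSPACE-complete. For chains in which every observation word has
positive probability under the stationary law, it is decidable in polynomial
time. When it holds for such a chain, it holds for a product of at most $n^3$
matrices.
\end{corollary}
\begin{proof}
Let $\cA$ have an edge $(i,a,j)$ whenever $M(a)_{ij}>0$. The support of the
product along $w$ is $[w]$, so Condition~A says that $\rk(\cA)=1$. Every
strongly connected automaton arises in this way, by giving equal probabilities
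to the edges that leave a state. The first claim is thus Theorem~\ref{hard}.

The stationary law charges all states, so the additional hypothesis means that
$L=\Sigma^*$. We apply Theorem~\ref{main} with $s=\varepsilon$. If the
resulting word of rank one is empty, then $n=1$ and any letter can replace it.
\end{proof}

\subsection{Complete Sets of Words}

Let $C$ be a finite set of nonempty words, of total length $n$. It is
\emph{complete} if every word is a factor of a word of $C^*$. A pair
$(x,y)\in C^*\times C^*$ is a \emph{synchronizing pair} if $uxyv\in C^*$
implies $ux\in C^*$ and $yv\in C^*$ \cite{bpr10,cd17}. We do not assume that
$C$ is a code, so a word may have many factorizations over $C$.

\begin{corollary}
Given a complete set $C$, one can decide in polynomial time whether it has a
synchronizing pair. If it does, it has one of the form $(x,x)$ with
$|x|\leq n^3+2n$.
\end{corollary}
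\begin{proof}
Let $\cA$ consist of one cycle for each word of $C$, all cycles sharing a
single state $o$. It has at most $n$ states, its paths from $o$ to $o$ spell
$C^*$, and $L=\Sigma^*$. By Theorem~\ref{main}, it is enough to prove that a
synchronizing pair exists iff $c=1$, and to bound its length.

Let $c=1$, and take $w$ with $[w]=I\times J$ and $|w|\leq n^3$. Let $g$ label a
shortest path from $o$ to $I$, and $h$ a shortest path from $J$ to $o$. Then
$x=gwh$ belongs to $C^*$. If $uxxv\in C^*$, then $\post_{ug}(o)$ meets $I$ and
$\pre_{hv}(o)$ meets $J$. It follows that $ux\in C^*$ and $xv\in C^*$.

Let $c\geq2$. Take a stable word $z$ with $c$ blocks $(I_k,J_k)$, and any pair
$(x,y)$. By Lemma~\ref{blocks}~(iii), there is $k$ with
$o\notin\post_x(J_k)$. Choose $g$ with $o\in\pre_g(I_k)$ and put $u=gz$. By
Lemma~\ref{blocks}~(i) and~(ii), $\post_u(o)=J_k$, so $ux\notin C^*$. On the
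other hand, $zxy\in L$ has rank at least $c$, so
$\post_{xy}(J_k)\neq\varnothing$ by Lemma~\ref{action}~(ii). By strong
connectivity, $uxyv\in C^*$ for some $v$. Hence $(x,y)$ is not a synchronizing
pair.
\end{proof}

\section{Related Work}

Transition blocks and the class degree are due to Allahbakhshi and Quas
\cite{aq13}, and computability to Allahbakhshi \cite{all13}. Allahbakhshi, Hong
and Jung \cite{ahj15} proved that distinct transition classes over a transitive
point are mutually separated. Lemma~\ref{blocks}~(iii) is a finite counterpart
of that fact. It applies to words that are not known to have minimum rank,
which is what allows an algorithm to use it.

The closest algorithmic work concerns unambiguous automata. Growing a row or a
column greedily along pairs of states with a common source or target is a
technique from that setting: see Carpi \cite{car88}, Kiefer and Mascle
\cite{km21} and Kiefer and Ryzhikov \cite{kr25}, and \cite{bpr10} for maximal
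rows and columns. Lemma~\ref{gate} adapts this technique, with inclusion as the
stopping condition. Reusing one such word for successive states, as $\MR$ does,
also comes from this line of work. Our contribution is to show that the method
finds the minimum rank under arbitrary ambiguity, and that a synchronizing word
of the image is the only further information it needs. For complete unambiguous
automata, our length bound has the same order as Carpi's, while the algorithms
of \cite{kr25} are faster than $\MR$.

Berlinkov et al.\ \cite{bfrs21} treat the minimum nonzero rank of strongly
connected partial deterministic automata by grouping the states from which the
same words can be read. The relation $\equiv$ of Theorem~\ref{structure} is the
analogue of their equivalence, with blocks in place of states.

Protasov and Voynov \cite{pv12} decide in polynomial time whether an
irreducible set of nonnegative matrices without zero rows and columns has a
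positive product. When zero rows and columns are allowed, that problem is
NP-hard \cite{bjo15}, and indeed PSPACE-complete \cite{ggj18}. Our results show
that, for subrectangular products, zero rows and columns do no harm as long as
no product vanishes entirely.

Finally, Kochman and Reeds \cite{kr06} weakened Condition~A by asking for a
limit of normalized products of ordinary rank one. Chigansky and van Handel
\cite{cvh10} proved that this characterizes unique ergodicity of the filter.
That condition depends on the values of the probabilities, and we do not
address it here.

\section{Conclusion and Future Work}

The class degree of a factor code on an irreducible shift of finite type can be
computed in polynomial time from one synchronizing word of the image. Without
such a word, deciding whether it equals one is PSPACE-complete. The same word
controls the length of a shortest product of minimum rank, up to an additive
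term $cn^3$.

Two questions are left open. First, the factor $c$ in the length bound is not
needed for complete deterministic automata, and we do not know whether it is
needed in general. Second, the construction of a gate is sequential. It would
be interesting to know whether the class degree of a code onto a full shift can
be computed in NC, as it can in the unambiguous case \cite{kr25}.

\end{document}
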